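\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,times}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ent}{\mathsf H}

\begin{document}

\title{The communication cost of error detection for MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study error detection when the $n$ coordinates of a word are stored at the $n$ vertices of a network. The vertices must decide, deterministically and without error, whether the word belongs to a given $(n,k)$ MDS code. On the complete graph they can do so by sending $n-1$ symbols to one vertex. Shangguan and Tamo asked whether this trivial protocol can be improved for MDS codes of dimension $k\ge2$. We answer this question and find the optimal cost in the limit of large alphabets. For $k<n/2$ we construct MDS codes and protocols that use $n(n-1)/(2(n-k))+o(1)$ symbols, which meets the known lower bound. For $k\ge n/2$ we prove that every MDS code, linear or not, requires $n-1$ symbols. The saving at low rates depends on the code: for every $k\ge2$ there are MDS codes for which the trivial protocol is optimal up to a constant number of bits. We also show that the optimal cost on the cycle is $k\min\{n/2,n-k\}$. On an arbitrary graph we determine it within a factor of $2\max\{R,1-R\}$, where $R=k/n$, and hence exactly at rate $1/2$.
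\end{abstract}

\section{Introduction}
In a distributed storage system the coordinates of a codeword reside on different nodes, so every operation on the codeword consumes bandwidth. For the repair of an erased coordinate of a maximum distance separable (MDS) code, the minimum bandwidth was identified by {\sc Dimakis} et al.~\cite{Dimakis10}. Explicit codes of rate at most $1/2$ that attain it were given by {\sc Shah} et al.~\cite{Shah12} and by {\sc Suh} and {\sc Ramchandran}~\cite{Suh11}. Another basic operation is to check that the stored symbols still form a codeword. Hashing makes this cheap if a small probability of failure is allowed~\cite{DDH10}, but much less is known about zero-error protocols.

For the repetition code, the check amounts to testing whether $n$ strings are equal, a problem studied by {\sc Liang} and {\sc Vaidya}~\cite{LV11}. {\sc Alon}, {\sc Efremenko} and {\sc Sudakov}~\cite{AES17} showed that on every Hamiltonian graph its cost is $n/2+o(1)$ symbols. {\sc Shangguan} and {\sc Tamo}~\cite{ST20} introduced the problem for general codes, and we use their model.

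Throughout the paper $n\ge3$ and $1\le k\le n-1$ are fixed, $r=n-k$, and the symbols are strings of $m$ bits. Asymptotic notation refers to $m\to\infty$, and logarithms are binary. An $(n,k)$ MDS code is a set $\cC\subseteq(\{0,1\}^m)^n$ whose projection on any $k$ coordinates is a bijection onto $(\{0,1\}^m)^k$. It need not be linear.

\begin{definition}[Error detection and detection cost]\label{def:cost}
Let $G=([n],E)$ be a connected graph in which vertex $v$ holds $x_v\in\{0,1\}^m$.

(i) A (static) protocol is a sequence of messages sent along edges of $G$. The sender, the receiver and the length of each message are fixed in advance. Its content is a function of the sender's symbol and of the messages that the sender has received. At the end each vertex accepts or rejects on the basis of the same data. The protocol detects errors for $\cC$ if the inputs $x=(x_1,\dots,x_n)$ accepted by all the vertices are exactly the codewords of $\cC$.

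(ii) The detection cost $D(G,\cC)$ is the smallest total number of bits sent by such a protocol, divided by $m$.

(iii) We write $D_m(G,k)$ for the minimum of $D(G,\cC)$ over all $(n,k)$ MDS codes with $m$-bit symbols.
\end{definition}

\begin{remark}
In \cite{ST20} some vertex is required to learn whether $x\in\cC$. Such a protocol satisfies Definition~\ref{def:cost} if a vertex rejects exactly when it knows that $x\notin\cC$. Conversely, the verdicts can be collected at one vertex with $n-1$ more bits. Our results therefore hold under either convention.
\end{remark}

On the complete graph, sending all the symbols to one vertex gives
\begin{equation}\label{eq:trivial}
D(K_n,\cC)\le n-1 .
\end{equation}
It was proved in \cite{ST20} that linear protocols cannot improve on \eqref{eq:trivial}. For arbitrary protocols, the same paper showed that every $(n,k)$ MDS code satisfies $D(G,\cC)\ge k$, and that
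\begin{equation}\label{eq:ST}
D(G,\cC)\ge\frac{n(n-1)}{2(n-k)}\qquad\text{if } k\le n/2 .
\end{equation}
It then asked whether \eqref{eq:trivial} can be improved for MDS codes with $k\ge2$. To our knowledge, no such improvement was known for any code.

Our main result is that for all $n$ and $k$,
\begin{equation}\label{eq:Kn}
\lim_{m\to\infty}D_m(K_n,k)=
\begin{cases}\dfrac{n(n-1)}{2(n-k)}, & k\le n/2,\\[2mm] n-1, & k\ge n/2 .\end{cases}
\end{equation}
Thus some $(n,k)$ MDS code beats the trivial protocol if and only if $k<n/2$. For instance, the optimal cost for $(5,2)$ codes is $10/3$ rather than $4$. We also solve the problem for the cycle $C_n$:
\begin{equation}\label{eq:Cn}
\lim_{m\to\infty}D_m(C_n,k)=k\min\{n/2,\;n-k\}.
\end{equation}

Our low-rate protocols never compute the syndrome of the input. They compute its squared Euclidean length, which is a much shorter number and vanishes only when the syndrome does. On the complete graph, we choose the code and the inner product so that each cross term in the squared length is a bilinear form of rank one. Two vertices can then evaluate their cross term if one of them sends the other a $1/r$ fraction of its symbol. Sums of squares enter the equality protocols of \cite{AES17} through the construction of {\sc Behrend}~\cite{Behrend46}. Closer to our use of them is the work of {\sc Vrana} and {\sc Christandl}~\cite{VC17} on entanglement distillation. Extending an argument of {\sc Strassen}~\cite{Strassen87}, they split a squared length into local terms by means of the orthogonal representations of {\sc Lov\'asz}, {\sc Saks} and {\sc Schrijver}~\cite{LSS89}. Our lower bound at high rates comes from an entropy inequality for cyclic orderings of the vertices.

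We complement these results in two ways. First, on every graph the cut-set bound is tight within a factor of $2\max\{k,r\}/n$. Second, the question of \cite{ST20} can also be read as asking for an improvement for \emph{every} MDS code. In that form the answer is negative for all $k\ge2$: there are $(n,k)$ MDS codes with $D(K_n,\cC)\ge n-1-O(1/m)$.

Section~\ref{sec:lb} proves the lower bounds in \eqref{eq:Kn} and \eqref{eq:Cn}. Section~\ref{sec:sos} describes the sum-of-squares protocol, and Sections~\ref{sec:Kn} and~\ref{sec:Cn} supply codes for it on the complete graph and on the cycle. Section~\ref{sec:gen} treats arbitrary graphs and completes the proof of \eqref{eq:Cn}. The codes with the largest detection cost are the subject of Section~\ref{sec:hard}.

\section{Lower bounds on the detection cost}\label{sec:lb}
Fix a protocol that detects errors for an $(n,k)$ MDS code $\cC$ on $G$. Let $T_e(x)$ be the string of all bits that cross the edge $e$ on input $x$, and let $b_e$ be its length. For $S\subseteq[n]$ let $\delta(S)$ be the set of edges with exactly one end in $S$. We write $a_+=\max\{a,0\}$. The first lemma is the usual cut-and-paste property of protocols; cf.~\cite{ST20}.

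\begin{lemma}\label{lem:glue}
(a) Let $(x_v)_{v\in[n]}$ be symbols and $(t_e)_{e\in E}$ be strings. Suppose that for every $v$ there is a codeword $c^{(v)}$ with $c^{(v)}_v=x_v$ and $T_e(c^{(v)})=t_e$ for all $e\ni v$. Then $x\in\cC$ and $T_e(x)=t_e$ for all $e$.

(b) Let $|S|\le r$. If two codewords $c,c'$ have the same transcripts on $\delta(S)$, then $c_S=c'_S$, and $T_e(c)=T_e(c')$ for every edge $e$ that meets $S$.
\end{lemma}
\begin{proof}
(a) By induction on the sequence of messages, on input $x$ each vertex $v$ sends and receives the same messages as on input $c^{(v)}$. Hence all the vertices accept $x$.

(b) Apply (a) with $c^{(v)}=c$ for $v\in S$ and $c^{(v)}=c'$ for $v\notin S$. The resulting codeword has the symbols of $c$ on $S$ and the transcripts of $c$ on the edges that meet $S$. It agrees with $c'$ in at least $k$ coordinates, so it equals $c'$.
\end{proof}

Define $\lambda(G,k)$ to be the minimum of $\sum_e w_e$ over all nonnegative weights such that
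\begin{equation}\label{eq:LP}
\sum_{e\in\delta(S)}w_e\ge\min\{|S|,\,n-|S|,\,k,\,r\}\qquad\text{for all }S\subseteq[n].
\end{equation}
The next statement is the cut-set bound familiar from codes on graphs~\cite{Forney01}. The constraints with $|S|=k\le n/2$ are those used in \cite{ST20}.

\begin{proposition}\label{prop:cut}
Every $(n,k)$ MDS code satisfies $D(G,\cC)\ge\lambda(G,k)$.
\end{proposition}
\begin{proof}
Let $|S|=s$. By Lemma~\ref{lem:glue}(a), the codewords with given transcripts on $\delta(S)$ form a product $A\times B$, where $A$ consists of words on $S$ and $B$ of words on its complement. The MDS property gives $|A|\le2^{m(s-r)_+}$ and $|B|\le2^{m(k-s)_+}$. Therefore
$$
\frac1m\sum_{e\in\delta(S)}b_e\ge k-(s-r)_+-(k-s)_+=\min\{s,n-s,k,r\}.\qedhere
$$
\end{proof}

Let $k\le n/2$. Averaging \eqref{eq:LP} over all $k$-sets gives \eqref{eq:ST}. On the cycle, summing \eqref{eq:LP} over the $n$ arcs of $k$ vertices counts each edge twice and gives $\lambda(C_n,k)\ge kn/2$. For $k>n/2$ the cut-set bound is not sufficient, and we need the following result.

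\begin{theorem}\label{thm:high}
Let $k\ge n/2$. Place the vertices on a circle in any order, and let $d(e)$ be the circular distance between the ends of $e$. Then
\begin{equation}\label{eq:circ}
\sum_{e\in E}\min\Big\{\frac{d(e)}r,\,1\Big\}\,b_e\ge km .
\end{equation}
Consequently, every $(n,k)$ MDS code satisfies $D(G,\cC)\ge n-1$ for all $G$, and $D(C_n,\cC)\ge kr$.
\end{theorem}
\begin{proof}
Label the vertices by $\Z_n$ along the circle, and call the space between $i$ and $i+1$ \emph{gap} $i$. Call an edge long if $d(e)\ge r$ and short otherwise. Since $r\le n/2$, the ends of a short edge $e$ are joined by a unique shorter arc. We say that $e$ covers the $d(e)$ gaps of this arc.

Run the protocol on a uniformly random codeword, and denote entropy by $\ent$. Let $W$ consist of the transcripts of the long edges, and let $U_i$ consist of the transcripts of the short edges that cover gap $i$. Then
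\begin{equation}\label{eq:gamma}
\ent(W)\le\sum_{e\text{ long}}b_e,\qquad
\gamma:=\frac1n\sum_{i\in\Z_n}\ent(U_i)\le\frac1n\sum_{e\text{ short}}d(e)\,b_e .
\end{equation}

We claim that
\begin{equation}\label{eq:det}
(W,U_i,U_{i+r})\ \text{ determines }\ U_{i+1},\dots,U_{i+r-1}.
\end{equation}
Let $S=\{i+1,\dots,i+r\}$. Every edge of $\delta(S)$ is long or covers one of the gaps $i,i+r$. By Lemma~\ref{lem:glue}(b), the triple $(W,U_i,U_{i+r})$ therefore determines the transcripts of all edges inside $S$. A short edge that covers one of the gaps $i+1,\dots,i+r-1$ either lies inside $S$ or also covers gap $i$ or gap $i+r$. This proves \eqref{eq:det}.

For $0\le t\le n-1$ put
$$
g(t)=\frac1n\sum_{i\in\Z_n}\ent(U_{i+1},\dots,U_{i+t}\mid W,U_i),
$$
so that $g(0)=0$. By the chain rule and a shift of the index,
$$
g(t)-g(t-1)=\frac1n\sum_{j\in\Z_n}\ent(U_j\mid W,U_{j-t},\dots,U_{j-1}),
$$
which is nonincreasing in $t$. Hence $g(t)/t$ is nonincreasing. By \eqref{eq:det} we have $g(r)\le\gamma$, and since $n-r\ge r$, it follows that $g(n-r)\le(n-r)\gamma/r$.

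By \eqref{eq:det} again, $W,U_i,\dots,U_{i+n-r}$ determine the remaining $U_j$, and thus all the transcripts. These determine the codeword, by Lemma~\ref{lem:glue}(b) applied to single vertices. Averaging over $i$, we obtain
$$
km\le\ent(W)+\gamma+g(n-r)\le\ent(W)+\frac nr\,\gamma .
$$
Together with \eqref{eq:gamma} this gives \eqref{eq:circ}.

For the cycle in its natural order all $d(e)$ equal $1$, so $\sum_eb_e\ge krm$. For an arbitrary graph, average \eqref{eq:circ} over all orders of the vertices. The difference of the labels of the two ends of an edge is uniform on $\{1,\dots,n-1\}$, so the average coefficient of $b_e$ is
$$
\frac1{r(n-1)}\sum_{t=1}^{n-1}\min\{t,n-t,r\}=\frac{r(n-r)}{r(n-1)}=\frac k{n-1}.
$$
Thus $\sum_eb_e\ge(n-1)m$.
\end{proof}

In view of \eqref{eq:trivial}, we have $D(K_n,\cC)=n-1$ for every MDS code of rate at least $1/2$ and every $m$. This proves the second case of \eqref{eq:Kn}.

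\section{Protocols based on sums of squares}\label{sec:sos}
We will use the following padding several times. The coordinatewise product of two $(n,k)$ MDS codes is an MDS code. If $2^{m'}\ge n$, we can therefore lengthen the symbols of a code by $m'$ bits by taking its product with a Reed--Solomon (RS) code over $\F_{2^{m'}}$. The added part can be checked with $O(m')$ bits by sending it to one vertex.

Our protocols need both positivity and an alphabet whose size is a power of two. For this reason we work in a ring of algebraic integers. Let $\theta\in\mathbb C$ be an algebraic integer of degree $h$ such that the field $\mathbb K=\mathbb Q(\theta)$ is closed under complex conjugation, and let $\cO=\Z[\theta]$. The \emph{coefficients} of an element of $\mathbb K$ are its coordinates in the basis $1,\theta,\dots,\theta^{h-1}$.

\begin{definition}[Quadratic scheme]\label{def:scheme}
An $(\ell,\beta)$ quadratic scheme for $(G,k)$ over $\cO$ consists of the following.

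(i) A matrix $H=(H_1,\dots,H_n)$ with blocks $H_v\in\cO^{r\ell\times\ell}$, such that any $r$ blocks form a matrix that is invertible over $\cO/2\cO$.

(ii) A Hermitian form $\langle\cdot,\cdot\rangle$ on $\mathbb K^{r\ell}$ with values in $\mathbb K$, such that $\langle y,y\rangle>0$ for all $y\ne0$.

(iii) A fixed sequence of $\beta$ transmissions along the edges of $G$, for inputs $x_v\in\cO^\ell$. Each transmission is one fixed $\cO$-linear combination of the elements known to the sender, namely the entries of its input and the elements it has received. We require an identity
$$
\langle Hx,Hx\rangle=\sum_{v=1}^nq_v(x),
$$
where $q_v(x)$ is a fixed Hermitian form over $\mathbb K$ in the elements known to $v$ after the transmissions.
\end{definition}

\begin{theorem}\label{thm:sos}
If $(G,k)$ has an $(\ell,\beta)$ quadratic scheme, then $D_m(G,k)\le\beta/\ell+O(m^{-1/2})$, where the implied constant depends on the scheme.
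\end{theorem}
\begin{proof}
Let $\nu=\lfloor\sqrt m\rfloor$, and let $I$ be the set of elements of $\cO$ with coefficients in $[0,2^\nu)$. It is a system of representatives of $\cO/2^\nu\cO$ and has $2^{h\nu}$ elements. Put
$$
\cC_0=\{x\in(I^\ell)^n:\ Hx\equiv0\pmod{2^\nu}\}.
$$
A matrix that is invertible modulo $2$ is invertible modulo $2^\nu$. So by (i), $\cC_0$ is an $(n,k)$ MDS code with symbols of $\ell h\nu$ bits. Write $m=s\ell h\nu+m'$ with $\log n\le m'=O(\sqrt m)$, and note that $s=O(\sqrt m)$. Our code is the product of $s$ copies of $\cC_0$, padded by $m'$ bits. Apart from the padding, we must decide whether $s$ given words $x^{(1)},\dots,x^{(s)}$ all belong to $\cC_0$. Fix a root vertex. Steps 1 and 2 are performed for each word $x=x^{(j)}$.

\emph{Step 1: guessing the quotient.} Each vertex $v$ sends $z_v=\lfloor n2^{-\nu}H_vx_v\rfloor$ to the root, which announces $z=\lceil\frac1n\sum_vz_v\rceil$ to all the vertices. Rounding is applied to each coefficient of each entry. These vectors have bounded coefficients, so the step takes $O(1)$ bits. Suppose that $Hx=2^\nu z^*$ with $z^*\in\cO^{r\ell}$. Each floor loses less than $1$, so every coefficient of $z^*-\frac1n\sum_vz_v$ lies in $[0,1)$, and $z=z^*$. Therefore
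$$
x\in\cC_0\quad\text{if and only if}\quad Hx=2^\nu z .
$$

\emph{Step 2: the transmissions of the scheme.} The vertices carry out the $\beta$ transmissions, computing in $\cO$ without reduction. The transmitted elements have coefficients of size $O(2^\nu)$, so this takes $\beta h\nu+O(1)$ bits. Now
\begin{equation}\label{eq:Phi}
\Phi(x):=\langle Hx-2^\nu z,\,Hx-2^\nu z\rangle
=\sum_{v=1}^n\Big(q_v(x)-2^{\nu+1}\operatorname{Re}\langle H_vx_v,z\rangle+\frac{4^\nu}n\langle z,z\rangle\Big),
\end{equation}
and vertex $v$ can compute the $v$-th summand. This summand is an element of $\mathbb K$ whose coefficients have size $O(4^\nu)$ and a common denominator that depends only on the scheme.

\emph{Step 3: summation.} Each vertex adds up its summands in \eqref{eq:Phi} over the $s$ words and sends the exact total to the root. This takes $O(\nu+\log s)$ bits. The root obtains $\sum_j\Phi(x^{(j)})$ and accepts if and only if this number is zero. The other vertices accept.

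By (ii), $\Phi(x)$ is a nonnegative real number, and it is zero exactly when $x\in\cC_0$. Hence the protocol is correct. The number of bits sent is
$$
s(\beta h\nu+O(1))+O(\nu+\log s)+O(m')\le\frac\beta\ell\,m+O(\sqrt m).\qedhere
$$
\end{proof}

\section{Construction of MDS codes that are optimal on the complete graph}\label{sec:Kn}

\begin{proposition}\label{prop:Kn}
If $k\le n/2$, then $(K_n,k)$ has a quadratic scheme with $\ell=r$ and $\beta=\binom n2$. Consequently,
$$
D_m(K_n,k)\le\frac{n(n-1)}{2(n-k)}+O(m^{-1/2}).
$$
\end{proposition}

Together with \eqref{eq:ST}, this proves the first case of \eqref{eq:Kn}. The rest of the section is devoted to the proof. The parity-check matrix has the form used for optimal repair in \cite{Shah12,Suh11}. We lift it to a real number field and equip its syndromes with an inner product adapted to the repair messages.

\subsection{The code}
Choose an odd $h\ge3$ with $2^h\ge2r$, and a monic integer polynomial of degree $h$ that is irreducible modulo $2$. Let $\theta$ be a real root of it. Then $\mathbb K\subset\mathbb R$, and $\F=\cO/2\cO$ is a field with $2^h$ elements. Let $\cO'$ be the ring of quotients of elements of $\cO$ by odd integers. Reduction modulo $2$ extends to $\cO'$. An element of $\cO$ with nonzero residue has odd norm, so it is invertible in $\cO'$.

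Let $\tau$ be $\theta$ divided by an odd integer larger than $|\theta|$. Then $|\tau|<1$, and the residue of $\tau$ is neither $0$ nor $1$. Choose $2r$ elements of $\cO$ with distinct residues such that
\begin{equation}\label{eq:interlace}
\xi_1<\eta_1<\xi_2<\eta_2<\dots<\xi_r<\eta_r .
\end{equation}
The order can be arranged by adding even integers to arbitrary representatives. We attach a column vector $a_v\in(\cO')^r$ to each vertex. The vectors $a_1,\dots,a_r$ are the standard basis vectors, and
$$
a_{r+j}=\Big(\frac1{\eta_j-\xi_1},\dots,\frac1{\eta_j-\xi_r}\Big)^T,\qquad j=1,\dots,k .
$$
This is where we use $k\le r$. We view syndromes, which have $r\ell=r^2$ entries, as $r\times r$ matrices, and define
\begin{equation}\label{eq:H}
H_vx=\begin{cases}a_vx^T, & v\le r,\\ xa_v^T+\tau\,a_vx^T, & v>r .\end{cases}
\end{equation}

\begin{lemma}\label{lem:mds}
Any $r$ of the blocks \eqref{eq:H} form a matrix that is invertible modulo $2$.
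\end{lemma}
\begin{proof}
We work over $\F$. Suppose that the chosen blocks are indexed by $([r]\setminus U)\cup J$, where $U\subseteq[r]$, $J\subseteq\{r+1,\dots,n\}$ and $|U|=|J|=p$. Suppose that $\sum_vH_vx_v=0$, the sum being taken over these indices. We must show that all the $x_v$ vanish. For $v\le r$ the matrix $H_vx_v$ has $x_v^T$ in row $v$ and zeros elsewhere. So it is enough to show that $x_v=0$ for $v\in J$, and we may assume that $p\ge1$.

Let $X$ and $A$ be the $r\times p$ matrices with columns $x_v$ and $a_v$, $v\in J$. Let $X_U$ and $A_U$ be their submatrices with rows in $U$. The rows of the equation $\sum_vH_vx_v=0$ indexed by $U$ read
\begin{equation}\label{eq:rows}
X_UA^T+\tau A_UX^T=0 .
\end{equation}
The Cauchy matrix $A_U$ is invertible and $\tau\ne0$. Hence \eqref{eq:rows} implies that $X=AZ$ for some $p\times p$ matrix $Z$. Substituting this in \eqref{eq:rows} gives $A_U(Z+\tau Z^T)A^T=0$. As $A^T$ has full row rank, we get $Z=-\tau Z^T$, and so $Z=\tau^2Z$. Since $\tau\ne1$ and the characteristic is $2$, we have $\tau^2\ne1$. Thus $Z=0$ and $X=0$.
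\end{proof}

\subsection{The inner product}
Define $d_1,\dots,d_r\in\mathbb K$ by the partial fraction expansion
$$
\prod_{i=1}^r\frac{t-\eta_i}{t-\xi_i}=1-\sum_{i=1}^r\frac{d_i}{t-\xi_i},
\qquad\text{so that}\qquad
d_i=-\frac{\prod_{j}(\xi_i-\eta_j)}{\prod_{j\ne i}(\xi_i-\xi_j)} .
$$
By \eqref{eq:interlace}, the numerator has $r-i+1$ negative factors and the denominator has $r-i$. Hence $d_i>0$, and $(x,y)=\sum_id_ix_iy_i$ is an inner product on $\mathbb K^r$.

The vectors $a_1,\dots,a_r$ are clearly pairwise orthogonal. So are $a_{r+1},\dots,a_n$. Indeed, putting $t=\eta_j$ in the expansion gives $\sum_id_i/(\eta_j-\xi_i)=1$ for each $j$. The difference of two such equations is $(\eta_{j'}-\eta_j)(a_{r+j},a_{r+j'})=0$.

For $r\times r$ matrices over $\mathbb K$ put
$$
[X,Y]=\sum_{i,j}d_id_jX_{ij}Y_{ij},\qquad \langle X,Y\rangle=[X,\,Y-\tau Y^T].
$$
Transposition is an isometric involution for the inner product $[\cdot,\cdot]$. Therefore $\langle\cdot,\cdot\rangle$ is symmetric, and the Cauchy--Schwarz inequality gives $\langle X,X\rangle\ge(1-|\tau|)[X,X]>0$ for $X\ne0$.

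\begin{lemma}\label{lem:rankone}
For all $u<v$ and $x,y\in\mathbb K^r$,
$$
\langle H_ux,H_vy\rangle=\gamma_{uv}\,(x,a_v)\,(y,a_u),\qquad
\gamma_{uv}=\begin{cases}-\tau, & v\le r,\\ 1-\tau^2, & u\le r<v,\\ \tau(1-\tau^2), & r<u .\end{cases}
$$
\end{lemma}
\begin{proof}
We use the identity $[ab^T,a'b'^T]=(a,a')(b,b')$. If $v\le r$, then
$$
\langle H_ux,H_vy\rangle=[a_ux^T,\,a_vy^T-\tau ya_v^T]=(a_u,a_v)(x,y)-\tau(a_u,y)(x,a_v),
$$
and $(a_u,a_v)=0$. If $v>r$, then $H_vy-\tau(H_vy)^T=(1-\tau^2)\,ya_v^T$. For $u\le r$ this gives $(1-\tau^2)(a_u,y)(x,a_v)$. For $u>r$ it gives
$$
(1-\tau^2)\big((x,y)(a_u,a_v)+\tau(a_u,y)(x,a_v)\big),
$$
where again $(a_u,a_v)=0$.
\end{proof}

\subsection{The transmissions}
Let $c$ be an odd integer that clears the denominators of $H$ and of all the $a_v$. For each pair $u<v$, vertex $u$ sends to $v$ the single element $(x_u,a_v)$, multiplied by a fixed positive integer that makes it an $\cO$-linear form. By Lemma~\ref{lem:rankone},
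$$
\langle Hx,Hx\rangle=\sum_{v=1}^n\Big(\langle H_vx_v,H_vx_v\rangle+2\sum_{u<v}\gamma_{uv}(x_u,a_v)(x_v,a_u)\Big),
$$
and the $v$-th summand is a quadratic form in the elements known to $v$. Replacing $H$ by $cH$ multiplies this identity by $c^2$ and does not affect Lemma~\ref{lem:mds}. All three conditions of Definition~\ref{def:scheme} then hold with $\ell=r$ and $\beta=\binom n2$. Proposition~\ref{prop:Kn} now follows from Theorem~\ref{thm:sos}.

\section{Folded Reed--Solomon codes on the cycle}\label{sec:Cn}
On the cycle we need an inner product in which the columns of $H$ that belong to distant vertices are orthogonal. We take a shortened cyclic RS code and group $\ell$ consecutive coordinates into one symbol, as in the folded RS codes of {\sc Guruswami} and {\sc Rudra}~\cite{GR08}. The columns of its parity-check matrix will form an orthogonal representation, in the sense of \cite{LSS89}, of a power of a cycle.

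\begin{proposition}\label{prop:Cn}
For every even $\ell\ge2$, the pair $(C_n,k)$ has an $(\ell,\beta)$ quadratic scheme with $\beta=n(k\ell/2+1)$. Consequently, $\limsup_{m\to\infty}D_m(C_n,k)\le kn/2$.
\end{proposition}
\begin{proof}
Let $N=n\ell+1$, $\kappa=k\ell/2$ and $\theta=e^{2\pi i/N}$. Write the input as a sequence $y_1,\dots,y_{n\ell}$ of elements of $\cO$, in which vertex $v$ holds $y_{(v-1)\ell+1},\dots,y_{v\ell}$. Let
$$
H=(\theta^{ta}),\qquad \kappa+1\le t\le N-\kappa-1,\quad 1\le a\le n\ell .
$$
This matrix has $N-2\kappa-1=r\ell$ rows. Each of its maximal minors is a power of $\theta$ times a product of differences $\theta^a-\theta^{a'}$ with $a\ne a'$. Such a difference divides $N$ in $\cO$, because $\prod_{j=1}^{N-1}(1-\theta^j)=N$. Since $N$ is odd, condition (i) of Definition~\ref{def:scheme} holds.

For $t\in\Z_N$ define the real numbers
$$
p_t=\prod_{j=0}^{\kappa}\Big(\cos\frac{2\pi j}N-\cos\frac{2\pi t}N\Big)\in\mathbb K .
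$$
We have $p_t>0$ if $t$ indexes a row of $H$, and $p_t=0$ otherwise. Thus $\langle z,z'\rangle=\sum_tp_tz_t\overline{z'_t}$ satisfies condition (ii), and
$$
\langle Hy,Hy\rangle=\sum_{a,a'}M_{aa'}\,y_a\overline{y_{a'}},\qquad M_{aa'}=\sum_{t\in\Z_N}p_t\,\theta^{t(a-a')} .
$$
As a function of $t$, $p_t$ is a linear combination of the characters $\theta^{jt}$ with $|j|\le\kappa+1$. Hence $M_{aa'}=0$ unless $a-a'\equiv j\pmod N$ for some such $j$.

Order the $n\ell$ entries cyclically. Omitting the position $N$ can only reduce distances. So if $a\ne a'$ and $M_{aa'}\ne0$, then one of $y_a,y_{a'}$ is among the $\kappa+1$ successors of the other. We forward each entry along the cycle until it reaches the owner of its $(\kappa+1)$-st successor. Then each term $M_{aa'}y_a\overline{y_{a'}}$, together with its conjugate, can be evaluated at a single vertex, which gives condition (iii). Each edge carries exactly the $\kappa+1$ entries that precede it, so $\beta=n(\kappa+1)$.

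By Theorem~\ref{thm:sos}, $\limsup_m D_m(C_n,k)\le kn/2+n/\ell$, and $\ell$ can be taken arbitrarily large.
\end{proof}

Since $\lambda(C_n,k)\ge kn/2$ for $k\le n/2$, this proves \eqref{eq:Cn} in that range.

\section{Arbitrary graphs}\label{sec:gen}
The protocols of this section are linear. They are obtained by the algebraic method of network coding due to {\sc Koetter} and {\sc M\'edard}~\cite{KM03}, and the code is defined as the set of accepted inputs.

\begin{theorem}\label{thm:gen}
Let $\mu=\max\{k,r\}/n$. For every connected graph $G$,
$$
\lambda(G,k)\le D_m(G,k)\le2\mu\,\lambda(G,k)+O(m^{-1/2}).
$$
In particular, $\lim_{m\to\infty}D_m(G,k)=\lambda(G,k)$ if $n=2k$.
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:cut}. For the upper bound let $w$ be a rational optimal solution of \eqref{eq:LP}. Choose a positive integer $\ell$ such that $\sigma=\ell r/n$ and all $c_e=\ell\mu w_e$ are integers. Replace each edge $e$ by two opposite arcs of capacity $c_e$.

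Let $J$ be a set of $r$ vertices. Give each vertex of $J$ a supply of $\ell$ and each vertex of $G$ a demand of $\sigma$. The total supply equals the total demand. The net supply of a set $S$ of size $s$ is at most
$$
\ell\min\{s,r\}-\sigma s=\frac\ell n\min\{sk,\,r(n-s)\}\le\ell\mu\min\{s,n-s,k,r\}\le\sum_{e\in\delta(S)}c_e .
$$
In the first inequality we used $k,r\le\mu n$ and $\min\{sk,r(n-s)\}\le kr=\mu n\min\{k,r\}$. By the integral max-flow min-cut theorem there are $r\ell$ simple paths, possibly of length zero, that respect the capacities, such that $\ell$ of them start at each vertex of $J$ and $\sigma$ of them end at each vertex of $G$.

Let $L=\lfloor\sqrt{m/\ell}\rfloor-1$, and let each symbol consist of $\ell L$ elements of $\F_{2^L}$. The protocol has $L+n$ rounds. In each round, each of the two arcs of an edge $e$ carries $c_e$ linear combinations of the elements known to its tail at the start of the round. At the end each vertex forms $\sigma L$ linear combinations of the elements it knows and accepts if they all vanish. The accepted inputs form the kernel of an $r\ell L\times n\ell L$ matrix $H$. Regard all the coefficients of these combinations as indeterminates. The entries of $H$ are then polynomials of degree at most $L+n+1$.

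For each $J$, the minor of $H$ on the columns that belong to $J$ is a nonzero polynomial. To see this, assign $L$ input elements of its first vertex to each of the paths found above, using each element once. Send the $t$-th of them across the $i$-th arc of the path in round $t+i-1$, and use it as one of the checks at the last vertex. With these coefficients the submatrix becomes a permutation matrix.

The product of these $\binom nr$ minors has degree $O(L^2)$, which is less than $2^L$ for large $m$. Hence it is nonzero for some choice of the coefficients in $\F_{2^L}$. For this choice the kernel of $H$ is an $(n,k)$ MDS code with symbols of $\ell L^2$ bits. Its protocol sends $2L(L+n)\sum_ec_e\le2\mu\lambda(G,k)m+O(\sqrt m)$ bits. Padding by $m-\ell L^2=\Theta(\sqrt m)$ bits finishes the proof.
\end{proof}

On the cycle the weights $w_e=\min\{k,r\}/2$ satisfy \eqref{eq:LP}. For $k\ge n/2$, Theorem~\ref{thm:gen} therefore gives $D_m(C_n,k)\le kr+O(m^{-1/2})$. This matches Theorem~\ref{thm:high} and completes the proof of \eqref{eq:Cn}.

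\begin{remark}
By \eqref{eq:Cn}, the cycle attains the lower bound of Theorem~\ref{thm:gen} for $k\le n/2$ and the upper bound for $k\ge n/2$. In particular, the factor $2\mu$ cannot be improved at any rate above $1/2$. We do not determine the exact cost on a general graph when $n\ne2k$.
\end{remark}

\section{MDS codes with the largest detection cost}\label{sec:hard}
The codes of Section~\ref{sec:Kn} were designed together with their protocol. Here we show that for $k\ge2$ the MDS property alone does not allow any saving beyond a constant number of bits.

\begin{theorem}\label{thm:hard}
Let $k\ge2$. For all sufficiently large $m$ there is an $(n,k)$ MDS code $\cC$ with $D(K_n,\cC)\ge n-1-O(1/m)$.
\end{theorem}

The proof is a counting argument. We first show that many sets of words can be completed to MDS codes. For this we use the switching of subcodes of a linear code, which {\sc Potapov}~\cite{Potapov18,Potapov21} applied to count MDS codes and to embed partial codes. Fix $a$ such that $q=2^a\ge n$.

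\begin{lemma}\label{lem:count}
Let $m$ be a sufficiently large multiple of $a$, and put $B=q^{rk}$ and $N=\lfloor2^{km}/(2B^2)\rfloor$. Let $\cY$ be the family of all $N$-element sets of words that are contained in some $(n,k)$ MDS code. Then $\log|\cY|\ge N(rm-1)$.
\end{lemma}
\begin{proof}
Identify the alphabet with $\F_{2^m}$, and let $\cC_0$ be an $(n,k)$ RS code over this field with evaluation points in the subfield $\F_q$. For an $\F_q$-subspace $V$ of $\F_{2^m}$ put $\cC_V=\cC_0\cap V^n$. The Lagrange interpolation coefficients lie in $\F_q$, so $\cC_V$ projects bijectively onto $V^k$ on any $k$ coordinates.

Every word $y$ can be written uniquely as $c+z$, where $c\in\cC_0$ and $z$ vanishes in the first $k$ coordinates. Let $V$ be the $\F_q$-span of the entries of $z$. Then $\dim V\le r$, so $|\cC_V|\le B$. Call $c+\cC_V\subseteq\cC_0$ the \emph{block} of $y$. Since $z\in V^n$, on any $k$ coordinates the sets $c+\cC_V$ and $y+\cC_V$ project bijectively onto the same set. Hence, if $y_1,\dots,y_N$ have pairwise disjoint blocks, then replacing each block by the corresponding translate turns $\cC_0$ into an MDS code that contains $y_1,\dots,y_N$.

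Choose the $y_i$ one at a time. The union $U$ of the blocks already chosen has at most $NB$ elements. For each $z$, the block of $c+z$ meets $U$ only if $c\in U-\cC_V$, which excludes at most $NB^2\le2^{km}/2$ codewords $c$. Thus there are at least $2^{nm-1}$ choices at each step. The chosen words are distinct, so $|\cY|\ge2^{(nm-1)N}/N!\ge2^{(rm-1)N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that $a$ divides $m$. Indeed, the general case follows by padding with $m'$ bits, where $a\le m'<2a$. A protocol for the padded code gives a protocol for the original code when the padding is set to zero.

To each $Y\in\cY$ assign an MDS code that contains $Y$ and an optimal protocol for that code on $K_n$. By \eqref{eq:trivial}, the vector of lengths $(b_e)$ takes only $m^{O(1)}$ values. So some vector $(b_e)$ is shared by a subfamily $\cY'$ with
\begin{equation}\label{eq:many}
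\log|\cY'|\ge N(rm-O(1)).
\end{equation}
It suffices to prove that $\sum_eb_e\ge(n-1)m-O(1)$ for this vector. Put
$$
s_v=\sum_{e\ni v}b_e,\qquad F=\{v:\ m+s_v>km\},\qquad f=|F|,\qquad b'=\sum_{e\not\subseteq F}b_e .
$$

We will bound $|\cY'|$ in two ways, using the following estimate. The number of subsets of size at most $N$ in a set of size $2^u$ is at most
\begin{equation}\label{eq:subsets}
2^{N((u-km)_++O(1))}.
\end{equation}
For $u\le km$ this holds because $2^u=O(N)$. For $u>km$ it follows from the bound $(e2^u/N)^N$ on the sum of binomial coefficients.

For $Y\in\cY'$ and a vertex $v$ define the list
$$
\Lambda_v=\big\{\big(y_v,(T_e(y))_{e\ni v}\big):\ y\in Y\big\},
$$
where the transcripts refer to the protocol assigned to $Y$. This is a set of at most $N$ strings of length $m+s_v$.

\emph{First description of $Y$.} Specify all the lists $\Lambda_v$. They determine the set $Z$ of all words $x$ for which there are strings $(t_e)$ with $(x_v,(t_e)_{e\ni v})\in\Lambda_v$ for every $v$. Clearly $Y\subseteq Z$. By Lemma~\ref{lem:glue}(a), $Z$ is contained in the code assigned to $Y$, so $|Z|\le2^{km}=O(N)$. Thus $O(N)$ further bits specify $Y$. Comparing with \eqref{eq:many} and using \eqref{eq:subsets}, we obtain
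\begin{equation}\label{eq:first}
rm\le\sum_{v\in F}s_v-f(k-1)m+O(1).
\end{equation}
In particular, $f\ge1$ for large $m$.

\emph{Second description of $Y$.} Specify the lists $\Lambda_v$ for $v\notin F$, and the set
$$
\big\{\big((y_v)_{v\in F},\,(T_e(y))_{e\not\subseteq F}\big):\ y\in Y\big\}
$$
of strings of length $fm+b'$. Each of these strings contains all the transcripts at every vertex $v\notin F$. By Lemma~\ref{lem:glue}(b), exactly one element of $\Lambda_v$ has these transcripts, and it gives $y_v$. So $Y$ is determined. Now \eqref{eq:many} and \eqref{eq:subsets} give $rm\le(fm+b'-km)_++O(1)$, and hence, for large $m$,
\begin{equation}\label{eq:second}
rm\le fm+b'-km+O(1).
\end{equation}

Every edge is counted at most twice in $\sum_{v\in F}s_v+b'$. Adding \eqref{eq:first} and \eqref{eq:second}, and using $f\ge1$ and $k\ge2$, we conclude that
$$
2\sum_eb_e\ge\big(2r+k+f(k-2)\big)m-O(1)\ge2(n-1)m-O(1).\qedhere
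$$
\end{proof}

\end{document}
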